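\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\K}{\mathbb K}

\begin{document}

\title{Multiplicative subgroups as difference sets in arbitrary finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalmynin proved that if a proper subgroup $\mu_d$ of $\mathbb F_p^*$ satisfies $\mu_d\cup\{0\}=A-A$, then $d=2$ or $6$. We extend this to all fields of characteristic $p$: apart from finitely many pairs $(p,d)$, the only further examples are subfields. No condition is placed on the degree of the field or on the index of the subgroup. More generally, if $A$ is larger than an absolute constant and $A-A\subseteq\mu_d\cup\{0\}$, then either $|A|(|A|-1)<d$, or $A$ lies in an affine copy of a subfield contained in $\mu_d\cup\{0\}$.
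\end{abstract}

\section{Introduction and main results}

A set closed under multiplication is not expected to be a sumset or a difference set. Lev and Sonn \cite{LS} studied an instance of this principle: for primes $p>13$, the quadratic residues together with $0$ should not be of the form $A-A$. Shkredov \cite{Sh} proved the analogous statement for small subgroups of $\mathbb F_p^*$. Let $\mu_d$ denote the multiplicative subgroup of order $d$. For a proper subgroup of $\mathbb F_p^*$, Hanson and Petridis \cite{HP} showed that $A-A\subseteq\mu_d\cup\{0\}$ implies $|A|(|A|-1)\le d$. Kalmynin \cite[Theorems 1 and 4]{Ka} proved that this inequality is strict unless $d\in\{2,6\}$ or $(p,d)=(41,20)$, and deduced that $A-A=\mu_d\cup\{0\}$ forces $d\in\{2,6\}$. He also settled S\'ark\"ozy's conjecture on quadratic residues.

Since then, Rudnev and Tyrrell \cite{RT} have classified the decompositions $\mu_d=A+B$. Cochrane, Yip and Yoo \cite{CYY} have shortened the proofs and obtained stability versions, and Cochrane \cite{Co1} has improved the bound on $|A|$ to $10d^{2/5}$. All these results concern prime fields.

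In other finite fields, subfields give new examples. Moreover, the polynomial of Hanson and Petridis can vanish identically when $p$ divides $\binom{d+|A|-1}{d}$, and Yip's extension of their bound \cite{Yi} assumes that such a binomial coefficient is non-zero. Partial results on sumsets in this setting are given in \cite{Yi,Co2}. Our main result needs no hypothesis of this kind.

\begin{theorem}[Lev--Sonn problem in arbitrary fields]\label{t1}
There is an absolute constant $C$ with the following property. Let $\mu_d$ be a multiplicative subgroup of order $d$ in a field of characteristic $p>0$, and let $\max(p,d)>C$. Then $\mu_d\cup\{0\}$ is of the form $A-A$ if and only if $d\in\{2,6\}$ or $\mu_d\cup\{0\}$ is a subfield.
\end{theorem}

We deduce it from the following extension of \cite[Theorem 4]{Ka}.

\begin{theorem}[Strict Hanson--Petridis inequality]\label{t2}
There is an absolute constant $\alpha_0$ with the following property. Let $A$ be a subset of a field of characteristic $p>0$ such that
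\[
|A|\ge\alpha_0,\qquad A-A\subseteq\mu_d\cup\{0\},\qquad |A|(|A|-1)\ge d.
\]
Then $A\subseteq u+vF$ for some $u,v$ and some finite field $F$ with $F^*\subseteq\mu_d$.
\end{theorem}

We have not computed the constants, so Theorem \ref{t1} leaves finitely many pairs $(p,d)$ undecided.

\begin{corollary}
Let $q$ be a large odd prime power, and let all differences of $A\subseteq\mathbb F_q$ be squares. Then $|A|(|A|-1)<(q-1)/2$, unless $q$ is a square and $A\subseteq u+v\mathbb F_{\sqrt q}$ for some $u,v$.
\end{corollary}
\begin{proof}
If the inequality fails, Theorem \ref{t2} gives a proper subfield with more than $\sqrt{q/2}$ elements. It can only be $\mathbb F_{\sqrt q}$.
\end{proof}

We use the Hanson--Petridis construction in the variable $x^Q$, where $Q$ is a power of $p$. When the resulting polynomial vanishes identically, we show that a power of Frobenius agrees on $A$ with a rational function of small degree. A conclusion of this type is reached by another route in the work of Cochrane, Cochrane and Spencer \cite{CCS} on $|\mu_d+\mu_d|$. The passage from local expansions to global identities follows \cite{Ka,CYY}, and our use of logarithmic derivatives in Section 5 is in the spirit of Osgood \cite{Os}.

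Section 2 studies equations $x=\varphi(x^Q)$ on $A$. Section 3 introduces the twisted polynomials and restricts the base $p$ digits of $d$. Sections 4 and 5 treat the critical and the degenerate case, and Section 6 completes the proofs.

\section{Frobenius lines and Frobenius curves}

In Theorem \ref{t2} we may assume that $0,1\in A$, so that $A\subset\K=\overline{\mathbb F}_p$. We may also replace $\mu_d$ by the group generated by the non-zero differences. Put $\alpha=|A|$. It suffices to refute, for large $\alpha$, the following assumption, which is in force until Theorem \ref{t2} is proved:
\begin{quote}
$0,1\in A$, the non-zero differences of $A$ generate $\mu_d$, $d\le\alpha(\alpha-1)$, and $\mu_d\cup\{0\}$ is not a field.
\end{quote}
We always take $\alpha$ large in terms of all constants chosen so far. The ratios $(a-b)/(a-c)$ are cross-ratios involving $\infty$. Hence $\mu_d$ is also the group generated by the cross-ratios of $A\cup\{\infty\}$.

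We put $f(x)=\prod_{a\in A}(x-a)$ and write $D^{(i)}$ for Hasse derivatives. In expansions at a point $b$ we write $\tau=x-b$. The notation $i\preceq N$ means that each base $p$ digit of $i$ is at most the corresponding digit of $N$. By Lucas' theorem this is equivalent to $p\nmid\binom Ni$.

A non-constant function on a curve is uniquely of the form $z^e$, where $e$ is a power of $p$ and $z$ is separable. We call $e$ its \emph{inseparable degree} and $\deg z$ its \emph{separable degree}. We use three standard facts.

\begin{itemize}
\item[(F1)] Let $\rho\in\K(x)$ have inseparable degree $e$, and let $\rho-\rho(b)$ vanish to order greater than $M_b$ at distinct points $b$. The Riemann--Hurwitz formula gives $\sum_b e\lfloor M_b/e\rfloor\le2\deg\rho$. It also shows that a rational function with three one-point fibres has separable degree $1$.
\item[(F2)] Let $\Phi(U,V)$ be irreducible, separable in $V$, and of bidegree $(u,v)$. If for $\sigma$ values of $U$ it has at most $g$ distinct roots in $\mathbb P^1$, then $\sigma(v-g)\le2u(v-1)$. Indeed, its discriminant vanishes to order at least $v-g$ at each such value.
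\item[(F3)] Let $N=\sum N_ip^i$ in base $p$. The polynomials $c\prod_i(s_iX^{p^i}-r_i)^{N_i}$ form the cone over a Segre--Veronese variety, so they are cut out by linear and quadratic forms in their coefficients. A monic polynomial of degree $N$ satisfying these equations equals $\prod_i(X^{p^i}-r_i)^{N_i}$, where $-N_ir_i$ is its coefficient of $X^{N-p^i}$.
\end{itemize}

\begin{lemma}\label{half}
If $p\nmid e$ and $\mu_e\cup\{0\}$ is not a field, then at most $e/2$ elements $x$ satisfy $x,x-1\in\mu_e$. In particular, $d\ge2\alpha-4$.
\end{lemma}
\begin{proof}
Such elements are double roots of $x^{e+1}-(x-1)^{e+1}-1$. This polynomial has degree at most $e$, and it is non-zero because $e+1$ is not a power of $p$.
\end{proof}

\begin{definition}
Let $\theta\in p^{\mathbb Z}$, $\theta\ne1$, and let $\varphi\in\K(x)$ be separable of degree $D\ge1$. The set of solutions of $x=\varphi(x^\theta)$ in $\mathbb P^1(\K)$ is a \textbf{Frobenius curve} of level $\theta$ and degree $D$. For $D=1$ we call it a \textbf{Frobenius line}.
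\end{definition}

A fractional linear map sending three points of a Frobenius line of level $Q>1$ to $0,1,\infty$ sends the line to $\mathbb P^1(\mathbb F_Q)$.

\begin{lemma}\label{line}
If a Frobenius line of level $Q>1$ contains at least $0.9\alpha$ points of $A$, then $d\mid Q-1$. In particular, $Q>2d$.
\end{lemma}
\begin{proof}
Let $A'$ be the set of these points. Apply to $A\cup\{\infty\}$ a fractional linear map sending three points of $A'$ to $0,1,\infty$. Cross-ratios are preserved, so the standing assumption still holds, and now $A'\subseteq\mathbb P^1(\mathbb F_Q)$. If $A\subseteq\mathbb F_Q$, then $d\mid Q-1$, and $Q>2d$ because $d\ne Q-1$.

Suppose that $b\in A\setminus\mathbb F_Q$. Put $e=\gcd(d,Q-1)$ and $\kappa=d/e$. The map $a\mapsto(b^Q-a)/(b-a)$ equals $(b-a)^{Q-1}$ on $\mathbb F_Q$, so it embeds $A'$ in $\mu_\kappa$. Hence $\kappa\ge0.9\alpha$ and $e<1.12\alpha$. By Lemma \ref{half}, $F=\mu_e\cup\{0\}$ is a field. Since $A'\subseteq\mathbb P^1(F)$, we may take $Q=|F|$, and we have $e\ge0.9\alpha-2$ and $\kappa\le1.2\alpha$.

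The image $S$ of $\mathbb P^1(F)$ under our map contains at least $3\kappa/4$ points of $\mu_\kappa$. For $\zeta\in\mu_\kappa$, the sets $S$ and $\zeta S$ therefore share three points, and so they coincide. As $|S|=Q+1<2\kappa$, we get $\mu_\kappa\subseteq S\subseteq\mu_\kappa\cup\{0,\infty\}$. But $\infty\notin S$, since $b\notin F$. Thus $\kappa=Q$ or $\kappa=Q+1$. The first option contradicts $p\nmid d$. The second gives $d=Q^2-1$, which is excluded.
\end{proof}

\begin{lemma}\label{curve}
A Frobenius curve of degree $D$, where $2\le D\le\alpha^{1/10}$, contains at most $\alpha^{9/10}$ points of $A$.
\end{lemma}
\begin{proof}
Suppose that the set $S$ of these points is larger. Let $\varphi_1$ be obtained from $\varphi$ by raising its coefficients to the power $\theta$, and put $\varphi_0=\varphi\circ\varphi_1$ and $\varphi_2(z)=z$. Then $a^{\theta^i}=\varphi_i(a^{\theta^2})$ for $a\in S$. By the pigeonhole principle there are integers $|e_i|\le d^{1/3}$, not all zero, with $e_0+e_1\theta+e_2\theta^2\equiv0\pmod d$. For $b\in S$, the function
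\[
\prod_{i=0}^2\bigl(\varphi_i(z)-b^{\theta^i}\bigr)^{e_i}
\]
has degree at most $3\alpha^{13/15}$ and equals $1$ at $|S|-1$ points. So it is constant.

Choose $b$ so that the three fibres $\varphi_i=b^{\theta^i}$ are unramified and contain no pole of any $\varphi_i$. They are nested and have $D^2$, $D$ and $1$ points. Hence the first factor with $e_i\ne0$ has a zero or a pole which is not cancelled, a contradiction.
\end{proof}

\begin{corollary}\label{cover}
Consider a family of Frobenius curves of levels in $(1,2d]$ and degrees at most $\alpha^{1/10}$, which have more than $\alpha^{9/10}$ points of $A$ in common. Then their union contains fewer than $0.9\alpha$ points of $A$.
\end{corollary}
\begin{proof}
By Lemma \ref{curve} they are lines. After a fractional linear map they are projective lines over finite fields of size at most $2d$, all containing a field $F$ with $|F|^3>2d$. Each of these fields is $F$ or its quadratic extension. So one line contains all the others, and Lemma \ref{line} applies.
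\end{proof}

The next lemma excludes a factorization which will arise twice.

\begin{lemma}\label{fact}
For every $C\ge1$ there is $\varepsilon=\varepsilon(C)>0$ for which the following situation is impossible.
\begin{enumerate}
\item $Q$ is a power of $p$, and $\Gamma$ is an irreducible curve in the $(y,Y)$-plane through the points $(a,a^Q)$, $a\in A'$, where $A'\subseteq A$ and $|A'|\ge\alpha/C$. As functions on $\Gamma$, the coordinates satisfy $\deg Y\le C$ and $\deg y\le\varepsilon\alpha$.
\item $r_1,\dots,r_L$, where $L\le\alpha^{1/20}$, are functions on $\Gamma$ of separable degree at most $\varepsilon\alpha$. There are powers $Q_i$ of $p$ such that $\deg r_i<Q_i\deg y$ and $r_i(a,a^Q)=a^{Q_i}$ for $a\in A'$.
\item $k,m_i\ge1$ and $l$ are integers, $\sum m_iQ_i\le2kd$, and
\begin{equation}\label{ufd}
\prod_i(b^{Q_i}-r_i)^{m_i}=(b-y)^k(b^Q-Y)^l\quad\text{on }\Gamma\text{ for all }b\in A.
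\end{equation}
If $y$ has separable degree $1$, then $l\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work on the smooth model of $\Gamma$. Its genus and the number of its points over singularities are $O(C\varepsilon\alpha)$. Remove the singular points from $A'$. Write $r_i=z_i^{Q_i/\theta_i}$ and $y=z_0^{1/\theta_0}$ with separable $z_i$, so that $z_i=a^{\theta_i}$ at $(a,a^Q)$. Let $z'$ be the separable function of which $Y$ is a $p$-power.

Varying $b$ in \eqref{ufd}, we see that every pole of an $r_i$ is a pole of $y$ or $Y$. Call a fibre of $z_i$ \emph{general} if it is unramified and avoids these poles and the singularities. Each $z_i$ has $O(C\varepsilon\alpha)$ other fibres.

We claim that for each $i\ge1$ either $z'\in\K(z_i)$ or $z_0\in\K(z_i)$. Suppose that $z'$ has degree $v\ge2$ over $\K(z_i)$. The discriminant of its equation has degree $O(C\varepsilon\alpha)$. So for at least half of the $b\in A'$, the fibre $z_i=b^{\theta_i}$ is general, and the values of $Y$ divide it into $v$ classes of equal size. By \eqref{ufd} we have $y=b$ on any class with $Y\ne b^Q$, so such a class is a single point. The class with $Y=b^Q$ is then the single point $(b,b^Q)$. Hence $y=b$ on the whole fibre. Now (F2) with $g=1$ shows that $z_0$ has degree $1$ over $\K(z_i)$, as claimed.

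Suppose that $\deg z_0\ge2$, and take $b\in A'$ for which the fibre $y=b$ is general. Let $\gamma\ne(b,b^Q)$ be a point of this fibre, so that $Y(\gamma)\ne b^Q$. If $z_i(\gamma)=b^{\theta_i}$, then $z'\notin\K(z_i)$. Thus $z_0=\varphi_i(z_i)$ for a rational function $\varphi_i$, and $z_i$ is unramified at $\gamma$. Comparing orders in \eqref{ufd}, we obtain
\begin{equation}\label{orders}
\sum_{i\ge1:\ z_i(\gamma)=b^{\theta_i}}m_iQ_i/\theta_i\ge k/\theta_0.
\end{equation}
So one of these indices satisfies $\theta_i/\theta_0\le2d$. Some such index serves at least $(\deg z_0-1)/L$ points $\gamma$, and for it $\deg\varphi_i\le2L$.

Since $a^{\theta_0}=\varphi_i(a^{\theta_i})$ on $A'$, Lemma \ref{curve} gives $\deg\varphi_i=1$. (If $\theta_i=\theta_0$, then $\varphi_i$ is the identity.) The inequality $\deg r_i<Q_i\deg y$ now means that $\theta_i>\theta_0$. For any $b\in A$ whose fibre $z_i=b^{\theta_i}$ is general, $y$ is constant on this fibre and $Y$ is not, so \eqref{ufd} gives $y=b$ there. Thus at least $0.9\alpha$ points satisfy $b^{\theta_0}=\varphi_i(b^{\theta_i})$, contrary to Lemma \ref{line}.

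Suppose that $\deg z_0=1$. Then $z'$ is a rational function of $z_0$ of degree at most $C$, and as above this degree is $1$. By the claim all $z_i$ have degree $1$, and again $\theta_i>\theta_0$. Since $l\ge0$, inequality \eqref{orders} holds at the point $y=b$ for all $b\in A$ with at most one exception. So these $b$ lie on Frobenius lines of levels in $(1,2d]$ containing $A'$. This contradicts Corollary \ref{cover}.
\end{proof}

\section{Twisted Hanson--Petridis polynomials}

For a power $Q>1$ of $p$, let $t=t(Q)$ be the least positive residue of $d$ modulo $Q$. Put $k=k(Q)=Q-t$ and $n=(d+k)/Q$, and abbreviate $a'=a^Q$. For $a,b\in A$ we have
\begin{equation}\label{rel}
(b'-a')^n=(b-a)^k,\qquad\text{and}\qquad (b'-a')^{n-1}=(b-a)^{-t}\ \text{ if }a\ne b.
\end{equation}

\begin{lemma}\label{ker}
Let $Qs\ge\alpha-1$, and let the weights $w_a$ satisfy $\sum_{a\in A}w_aa^i(a')^l=0$ for $0\le i\le k$ and $0\le l<s$. Then
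\[
\sum_{a\in A}w_a(X-a')^{n+s-1}=0.
\]
If moreover $n\ge2$ and $p\nmid\binom{n+s-1}s$, then $\sum_{a\ne b}w_a(b-a)^{-t}=0$ for every $b\in A$.
\end{lemma}
\begin{proof}
The polynomial has degree at most $n-1<s\alpha$. Put $X=b'+T$. By \eqref{rel}, for $i<s$ the coefficient of $T^i$ is a multiple of $\sum w_a(b-a)^k(b'-a')^{s-1-i}=0$. So the polynomial has $s\alpha$ zeros and vanishes. The coefficient of $T^s$ gives the second assertion.
\end{proof}

\begin{prop}\label{gap}
For every $K$ there is $Q_1(K)$ such that $t(Q)>K$ and $k(Q)>K$ whenever $Q\ge Q_1(K)$ and $\alpha$ is large in terms of $K$.
\end{prop}
\begin{proof}
\emph{Suppose that $k\le K$.} Put $l=\lceil(\alpha-1)/Q\rceil-1\le\alpha/Q$ and $N=n+l$. By Lemma \ref{ker} and linear duality, there is a polynomial $P(X;y,Y)$ such that $P(X;a,a')=(X-a')^N$ for $a\in A$. It is monic of degree $N$ in $X$ and has bidegree at most $(k,l)$ in $(y,Y)$. The equations (F3) for $P$, and the polynomials $P(b';y,Y)-(b-y)^k(b'-Y)^l$, have bidegree at most $(2k,2l)$ and vanish at all points $(a,a')$. Wherever they vanish we obtain \eqref{ufd}. Here the $m_i$ are the non-zero digits of $N$, $Q_i=Qp^i$, and the $r_i$ are polynomials of bidegree at most $(k,l)$. Also $\sum m_iQ_i=QN\le d+k+\alpha\le2d$.

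If no non-zero polynomial of bidegree at most $(2k,2l)$ vanishes at all the points $(a,a')$, then \eqref{ufd} holds in $\K[y,Y]$. Hence some $b^{Q_i}-r_i$ equals $c(b-y)^u(b'-Y)^v$, where $c$, $u\ge1$ and $v$ do not depend on $b$. Only the constant term can depend on $b$, so $v=0$ and $u$ is a power of $p$. Thus $A$ lies on a Frobenius line of level $Q_i/u\in(1,2d]$, contrary to Lemma \ref{line}.

Otherwise such a polynomial has a component $\Gamma$ through at least $\alpha/(4K)$ of the points, with $\deg Y\le2k$ and $\deg y\le2l$. For large $Q$, B\'ezout's theorem gives \eqref{ufd} on $\Gamma$. The function $Y-y^Q$ is non-zero on $\Gamma$, so $Q\deg y\ge\alpha/(4K)-2k>4kl\ge\deg r_i$. This contradicts Lemma \ref{fact} with $C=4K$.

\emph{Suppose that $t\le K$.} Then $n\ge2$. Put
\[
l=\lceil2(t+1)\alpha/Q\rceil,\qquad N=n-1+l,\qquad M=\lfloor\alpha/(10K^2)\rfloor.
\]
We have $l\alpha>(t+1)N$, and the ratios $l/\alpha$ and $N/\alpha^2$ are as small as we please.

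To each system of weights with $\sum w_a(a')^i=0$ for $0\le i\le l$, attach the vector $\bigl(\sum_aw_aa^i(X-a')^N\bigr)_{0\le i\le t}$. By \eqref{rel}, the combination $\sum_aw_a(b-a)^t(X-a')^N$ of its entries vanishes to order at least $l$ at $X=b'$. So the determinant of any $t+1$ such vectors has $l\alpha$ zeros and vanishes. By Cramer's rule there are polynomials $u(X,y)\ne0$ and $P(X,Y)$ with
\[
u(X,a)(X-a')^N=P(X,a')\quad(a\in A),
\]
where $\deg_yu\le t$, $\deg_YP\le l$ and $\deg_XP\le(t+1)N$. We may assume that $u$ has no non-constant factor in $\K[X]$. For $a\ne b$ we get
\[
\frac{u(b'+T,a)}{(b-a)^t}=\frac{P(b'+T,a')}{(b'-a')^l\,(1+T/(b'-a'))^N}.
\]
For $i<M$, the coefficient of $T^i$ is a relation $\phi(a)=\psi(a')$. Here $\phi(y)$ is a polynomial of degree at most $t$ in $1/(b-y)$, and $\psi(Y)$ is a polynomial of degree at most $2M$ in $1/(b'-Y)$. If one of them is constant, so is the other. Call $b$ \emph{regular} if they are constant for all $i<M$.

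Suppose that at least $0.9\alpha$ points are irregular, and choose a non-constant relation for each. One of the curves $\phi(y)=\psi(Y)$ has a component $\Gamma$ through at least $(\alpha-1)/t$ points $(a,a')$. By B\'ezout's theorem all the chosen curves contain $\Gamma$. By L\"uroth's theorem, the subfield $\K(y)\cap\K(Y)$ of $\K(\Gamma)$ has a generator $\eta_1(y)=\eta_2(Y)$.

The only pole of $\phi$ is $b$, and the only pole of $\psi$ is $b'$. So for irregular $b$ we have $\eta_1(b)=\eta_2(b')$, and both fibres over this value are single points. By (F1), $\eta_1$ and $\eta_2$ have separable degree $1$. Let their degrees be $e_1\le t$ and $e_2\le2M$. The irregular points lie on a Frobenius line of level $Qe_2/e_1>1$, so $Qe_2\equiv e_1\pmod d$ by Lemma \ref{line}. Multiplying by $n-1$, we find that $d$ divides $(n-1)e_1+te_2$. This positive integer is at most $Kd/Q+2KM<d$, a contradiction.

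So at least $0.1\alpha$ points are regular. At each of them
\[
P(b'+T,Y)\equiv c(T)(b'-Y)^l\bigl(1+T/(b'-Y)\bigr)^N\pmod{T^M},\qquad c(0)\ne0.
\]
As $P$ is a polynomial, no $i\preceq N$ lies in $(l,M)$. Let $e$ be the least power of $p$ with $e\ge M$, and let $N_0$ be the residue of $N$ modulo $e$. Then $N_0\le l$. Indeed, we can reach $N_0$ from $0$ through numbers $i\preceq N$ in steps $p^v\preceq N_0$, each step is at most $l$, and $2l<M$.

The right-hand side above is therefore congruent to $c(T)(X-Y)^{N_0}(b'-Y)^{l-N_0}$. A polynomial in $X$ of degree $O(KN)$ vanishing to order $M$ at all regular points is zero. Hence $P$ is divisible by $(X-Y)^{N_0}$, and by (F3) the quotient has the form
\[
P_1=c_1(X)\prod_i\bigl(r_i(X)-Y^{p^i}\bigr)^{l_i}.
\]
Here the $l_i$ are the non-zero digits of $l-N_0$, and $r_i\equiv(b')^{p^i}\pmod{T^M}$ at regular points. By (F1), the inseparable degree of $r_i$ is at least $M/2>p^i$. It is at most $(t+1)N\le2d$. So $r_i(x^Q)=x^{Qp^i}$ defines a Frobenius curve of level in $(1,2d]$ through all regular points.

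For every $a\in A$, the polynomial $P_1(X,a')$ vanishes at $a'$ to order at least $N-N_0$. This number is a positive multiple of $e$, so it is at least $N/2$. The degree of the content of $P_1$ and the numbers $l_i\deg r_i$ add up to at most $(t+1)N$. If $r_i$ has separable degree above $\alpha^{1/10}$, then by (F1) the orders of vanishing of $r_i-(a')^{p^i}$ at the points $a'$ add up to at most $3\alpha^{9/10}\deg r_i$. So the content and these factors can account for only $O(K\alpha^{9/10})$ points $a$. All other points lie on those of our Frobenius curves which have degree at most $\alpha^{1/10}$. This contradicts Corollary \ref{cover}.
\end{proof}

\section{The critical case}

In this section the original Hanson--Petridis polynomial is non-zero. We follow \cite[Section 3]{Ka} as far as the differential equation found there. The rest of that argument uses $\alpha<\sqrt p$, so we finish differently.

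\begin{prop}\label{crit}
If $p\ge Q_1(110)$, then $p$ divides $\binom{d+\alpha-1}{\alpha-1}$.
\end{prop}
\begin{proof}
Suppose not. The polynomial $\sum_a(a-x)^{d+\alpha-1}/f'(a)-1$ then has degree exactly $d$, and it vanishes to order at least $\alpha-1$ at each point of $A$. So $d=\alpha(\alpha-1)$, and the polynomial is a constant multiple of $f^{\alpha-1}$. Since $p\nmid d$ and $t(p)>110$, we have
\[
\alpha\not\equiv-2,-1,0,1,2,3,5,11\pmod p.
\]

Translate $A$ to have mean zero, and let $e_i$ be its elementary symmetric functions. If $e_1=\dots=e_{i-1}=0$ with $i\in\{2,3\}$, comparison of the coefficients of $x^{d-i}$ gives
\[
\left((-1)^{i-1}\frac{d(d-1)\cdots(d-i+1)}{\alpha(\alpha+1)\cdots(\alpha+i-1)}-(\alpha-1)\right)e_i=0.
\]
The bracket equals $-\alpha^2(\alpha-1)/(\alpha+1)$ for $i=2$ and $\alpha^2(\alpha-1)(\alpha-3)/(\alpha+2)$ for $i=3$. Hence $e_2=e_3=0$.

For $b\in A$, the set $A^b=\{0\}\cup\{1/(b-a):a\ne b\}$ also has $\alpha$ elements and differences in $\mu_d\cup\{0\}$. So the same conclusion holds for it. If $s$ is its mean, then
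\begin{equation}\label{local}
f(b+\tau)=f'(b)\,\tau\sum_{i\ge0}e_i(A^b-s)\,\tau^i(1+s\tau)^{\alpha-i}.
\end{equation}
Thus $f=f'(b)\tau(1+s\tau)^\alpha+O(\tau^5)$.

We now use two identities with integer coefficients from \cite[proof of Theorem 5]{Ka}. First, the operator
\[
\mathcal Dg=4\alpha(\alpha-2)g'g'''-3(\alpha-1)(\alpha-2)(g'')^2-\alpha(\alpha+1)gg''''
\]
annihilates $\tau(1+s\tau)^\alpha$. Second, if $g=x^\alpha+cx^l+(\text{lower terms})$, then the coefficient of $x^{\alpha+l-4}$ in $\mathcal Dg$ is
\[
-c\,\alpha(\alpha-l+1)(\alpha-l)(\alpha-l-1)\bigl(\alpha^2-(l+5)\alpha-l+6\bigr).
\]
By the first identity, $\mathcal Df$ has a double zero at every point of $A$. Its degree is at most $2\alpha-4$, so it vanishes. The last factor in the second identity equals $10-2\alpha$ for $l=\alpha-4$ and $11-\alpha$ for $l=\alpha-5$. Hence $e_4=e_5=0$. This also applies to every $A^b$, so \eqref{local} gives
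\[
f=f'(b)\tau(1+s\tau)^\alpha+O(\tau^7).
\]

Put $H=(\alpha+1)ff''-\alpha(f')^2$ and $\psi=H'/((2\alpha-2)H)$. The leading term of $H$ is $-\alpha x^{2\alpha-2}$, so $\psi\ne0$. At $b$ we have $H=-\alpha f'(b)^2(1+s\tau)^{2\alpha-2}+O(\tau^6)$, and so $\psi=s/(1+s\tau)+O(\tau^5)$. Therefore
\[
\psi'+\psi^2=O(\tau^4),\qquad f''-2\alpha\psi f'+\alpha(\alpha+1)\psi^2f=O(\tau^5).
\]
After multiplication by $H^2$, these expressions are polynomials of degrees less than $4\alpha$ and $5\alpha$. So both vanish identically.

The function $\psi$ has a simple pole at some point of $\K$, and by the first equation its residue is $1$. Let $g\in\{0,1\}$ be the order of $f$ there. The second equation gives $(g-\alpha)(g-\alpha-1)\equiv0\pmod p$. Hence $\alpha\equiv0$ or $\pm1$, a contradiction.
\end{proof}

\section{The degenerate case}

\begin{definition}
A pair $(Q,s)$ is \textbf{admissible} if $Qs\ge\alpha-1$, $t>Q/p$ and $p\nmid\binom{n+s-1}s$.
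\end{definition}

For an admissible pair, every power of $p$ exceeding $t$ is a multiple of $Q$.

\begin{prop}\label{big}
There is an absolute constant $C_0$ such that every admissible pair with $n\ge2$ satisfies
\[
t<2\nu+C_0,\qquad\text{where }\nu=1+\left\lceil\frac{Qs-\alpha+1}s\right\rceil.
\]
\end{prop}
\begin{proof}
Suppose that $t\ge2\nu+C_0$ with $C_0$ large. We have $(Q-\nu+1)s\le\alpha-1$, and in particular $s\le2\alpha/Q$.

\emph{Step 1: the points $(a,a')$ lie on a rational curve of small degree.} Choose weights, not all zero, with $\sum w_aa^i(a')^l=0$ for $0\le i\le Q-\nu$ and $0\le l<s$. Let $A_0$ be their support and $\sigma=|A_0|\ge2$. Put $\Xi_l(x)=\sum w_a(x-a)^{-l}$. For $\nu\le l\le t$, Lemma \ref{ker} applies to the weights $w_a(b-a)^{t-l}$ and gives $\sum_{a\ne b}w_a(b-a)^{-l}=0$. Hence
\begin{equation}\label{xi}
\Xi_l=w_b\tau^{-l}+O(\tau^{t+1-l})\qquad(b\in A,\ l\ge\nu).
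\end{equation}
Comparing polar parts, we get $\Xi_l\Xi_{l'}=\sum w_a^2(x-a)^{-l-l'}$ whenever $l,l'\ge\nu$ and $l+l'\le t+1$.

Define $\rho\in\K(x)$ by $\Xi_\nu=(x-\rho)\Xi_{\nu+1}$, and put $E_l=\Xi_l-(x-\rho)\Xi_{l+1}$. Let $M$ be the least $l\ge\nu$ with $E_l\ne0$. It exists by Vandermonde's determinant, since $\sigma\ge2$. The product formula shows that $M>t-\nu$, so $M-\nu>C_0$.

At a point of $A_0$ we have $x-\rho=\tau+O(\tau^{t+2})$ and $E_M=O(\tau^{t+1-M})$. The function $\Xi_\nu=(x-\rho)^{M-\nu}\Xi_M$ has $\nu\sigma$ zeros, so $x-\rho$ has degree at most $\sigma+\nu\sigma/(M-\nu)$. If $M\le t$, counting the zeros and poles of $E_M$ gives $t-M\le\nu/(M-\nu)$. This implies first that $M-\nu\ge\nu/2$, and then that $t-M\le2$. So in all cases $M\ge t-2>2\nu$.

Suppose that $e<M-\nu$ is a power of $p$ with $e\mid M$ and $\rho\in\K(x^e)$. This holds for $e=1$. Leibniz' rule gives
\[
D^{(e)}E_l=(-1)^e\binom{l+e}eE_{l+e}+(D^{(e)}\rho)\,\Xi_{l+1}.
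\]
Taking $l=\nu$, we get $D^{(e)}\rho=0$, so $\rho\in\K(x^{pe})$. Taking $l=M-e$, we then get $pe\mid M$. Iterating, we reach $e\ge M-\nu>M/2$. Thus $M$ is a power of $p$ and $\rho\in\K(x^M)$. If $M\le t$, then $t(M)\le2$, contrary to Proposition \ref{gap}. Hence $Q\mid M$.

We now regard $\rho=\rho_0/\rho_1$ as a function of $X=x^Q$, in lowest terms and of degree $D$. Then $\rho(a')=a$ on $A_0$, and the identity $\Xi_\nu=(x-\rho)^{Q-\nu}\Xi_Q$ reads
\[
\sum_a\frac{w_a(x-a)^{Q-\nu}}{X-a'}=(x-\rho(X))^{Q-\nu}\sum_a\frac{w_a}{X-a'}.
\]
Since $1,x,\dots,x^{Q-1}$ are independent over $\K(X)$, we may compare the coefficients of $x^0$. Both sums are then $O(X^{-s-1})$ at infinity, so
\[
(Q-\nu)D\le\sigma-s-1.
\]

Let $F_0(X)=\prod_{a\in A_0}(X-a')$. As $kD+s\le\sigma-1$, Lemma \ref{ker} applies to the weights $\rho_1(a')^k/F_0'(a')$, supported on $A_0$. For $b\in A\setminus A_0$ it gives
\[
0=\sum_{a\in A_0}\frac{(b\rho_1(a')-\rho_0(a'))^k}{F_0'(a')(b'-a')}=\frac{(b\rho_1(b')-\rho_0(b'))^k}{F_0(b')}.
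\]
So $\rho(a')=a$ for all $a\in A$. Moreover,
\[
D\le2\alpha/Q,\qquad\alpha-kD\ge\alpha t/(2Q).
\]
Since $QD\le2\alpha\le2d$, Lemma \ref{line} shows that $\rho$ has separable degree at least $2$.

\emph{Step 2: a factorization on this curve.} Put $N=n+2s-1<2s\alpha$. Let $G(X,Y)$ be the polynomial with $\deg_YG<\alpha$ and $G(X,a')=\rho_1(a')^k(X-a')^N$ for $a\in A$. By \eqref{rel}, for $i<2s$ the coefficient of $T^i$ in $G(b'+T,Y)$ is
\[
\binom Ni(b\rho_1(Y)-\rho_0(Y))^k(b'-Y)^{2s-1-i}.
\]
So for $l\ge kD+2s$ the coefficient of $Y^l$ in $G$ has $2s\alpha$ zeros. Hence $\deg_YG<kD+2s$.

Write $G=(X-Y)^cG_1$ with $c$ maximal. If $c=N$, then $G_1=\rho_1(Y)^k$ and $(b-\rho(Y))^k=(b'-Y)^n$ for all $b\in A$. By (F1) this is impossible. So $c<N$. Write $N-c=en_1$, where $e$ is a power of $p$ and $p\nmid n_1$. By interpolation, $G_1=G_2(Z,Y)$ with $Z=X^e$. The polynomial $(Z-Y^e)\partial_ZG_2-n_1G_2$ vanishes at every $Y=a'$, and it is non-zero by the maximality of $c$. Therefore
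\[
e>\alpha-kD-2s\ge\alpha t/(4Q),\qquad n_1\le16\alpha/t\le\alpha/4.
\]
With $l=2s-1-c$, we have for $a,b\in A$
\[
G_2(Z,a')=\rho_1(a')^k(Z-a^{Qe})^{n_1},\qquad G_2(b^{Qe},Y)=(b\rho_1-\rho_0)^k(b'-Y)^l.
\]

Every irreducible factor of $G_2$ therefore involves both variables. Write it as $\Phi(Z^{p^i},Y^{p^{i'}})$, where $\Phi$ is separable in both variables and has bidegree $(u,v)$. By (F2) and the second formula, $\alpha(v-D-1)\le2n_1v$, so $v\le2D+2\le8\alpha/Q$. By (F2) and the first formula, $\alpha(u-1)\le2v(u-1)$, so $u=1$. Thus
\[
G_2=\rho_1(Y)^k\prod_i\bigl(Z^{p^i}-r_i(Y)\bigr)^{m_i}.
\]
Different factors do have different exponents $p^i$, because $r_i(a')=a^{Qep^i}$ on $A$ and the degrees of all the $r_i$ add up to less than $\alpha$. So there are $O(\log\alpha)$ factors.

Put $Q_i=Qep^i\ge\alpha$. Then $\sum m_iQ_i\le QN\le d+4\alpha\le2kd$, since $k\ge2$ by Proposition \ref{gap}. We have obtained \eqref{ufd} on the curve $y=\rho(Y)$. As $Q>C_0$, this contradicts Lemma \ref{fact} with $C=1$.
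\end{proof}

For the rest of this section, $(Q,s)$ is an admissible pair with
\begin{equation}\label{top}
s\le2,\qquad Qs\ge\alpha,\qquad p\nmid n.
\end{equation}
By Proposition \ref{gap}, both $t$ and $k$ then exceed any given constant. Put $m=Qs-t$ and $j=\alpha-m$. Note that $p\nmid m$.

Let $P(X,y)$ be the polynomial with $\deg_yP<\alpha$ and $P(X,a)=(X-a')^{n+s-1}$ for $a\in A$, and put $R(x)=P(x^Q,x)$. Then $\deg R\le d+m+\alpha$. For $i<s$, the coefficient of $T^i$ in $P(b'+T,y)$ is the remainder of $\binom{n+s-1}i(b-y)^{m-Qi}$ modulo $f$. So if $m\le\alpha+O(1)$, then
\begin{equation}\label{R}
R=c\,\tau^m+fh_b+O(\tau^{m+t})\qquad(b\in A).
\end{equation}
Here $c=\pm1$ or $\pm n$ is non-zero, and $h_b$ is a polynomial of degree at most $m-\alpha$, equal to zero if $m<\alpha$.

\begin{lemma}\label{rho}
Let $C\ge1$ be a constant and $d\ge C\alpha$. Let $\rho\in\K(x)$ have degree at most $C\alpha$. Then $\rho-b$ cannot vanish at $b$ to order greater than $t$ for $0.9\alpha$ points $b\in A$. If $p\le C$, the same is true with $t/C$ in place of $t$.
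\end{lemma}
\begin{proof}
Suppose otherwise, and let $e$ be the inseparable degree of $\rho$. In the first case, (F1) gives $e\lfloor t/e\rfloor\le3C$. Hence $e>t$, and so $e\ge Q\ge\alpha/2$. In the second case it gives $e\ge t/C-3C$, while $t>\alpha/(2C)$. In both cases the points lie on a Frobenius curve of bounded degree and of level $e\le C\alpha$. This contradicts Corollary \ref{cover}.
\end{proof}

We need the following result of St\"ohr and Voloch \cite[Theorem 1.5 and Corollary 1.9]{SV}. Let $V$ be an $r$-dimensional space of polynomials of degree at most $N$, and let $o_1(b)<\dots<o_r(b)$ be the orders of vanishing of its members at $b$. Then there are non-negative integers $\epsilon_1<\dots<\epsilon_r$ such that $o_i(b)\ge\epsilon_i$ for all $b$ and $\sum_b\sum_i(o_i(b)-\epsilon_i)\le rN$. Moreover, every $\epsilon\preceq\epsilon_i$ is again one of these integers. In particular, each $\epsilon_i$ has digit sum less than $r$.

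\begin{prop}\label{near}
Let $E$ be a fixed positive integer. It is impossible that $|j|\le E$ and either $j\ge1$ or $p\le E$.
\end{prop}
\begin{proof}
Implied constants may depend on $E$. We have $\deg R\le d+O(\alpha)\le m\alpha+O(\alpha)$. If $j\ge1$, then $f^m\mid R$ and $d\ge\alpha^2/2$. The function $x-mR/R'$ has degree $O(\alpha)$ and equals $b+O(\tau^{t+1})$ at each $b\in A$, contrary to Lemma \ref{rho}.

Let $p\le E$. By repeated use of Proposition \ref{gap}, there is a power $e=O(1)$ of $p$ such that $k(e)$ has digit sum greater than $6E+6$. Note that $m\equiv k(e)\pmod e$. Let $W$ be the $\K(x^e)$-span of the polynomials $x^if$ and $x^if'$, $0\le i\le E$. We claim that $R'\notin W$.

For each residue class modulo $e$ occurring among the degrees of polynomials in $W$, choose such a polynomial of least degree. These polynomials form a basis of the $\K[x^e]$-module $W\cap\K[x]$. There are $r\le2E+2$ of them. Their degrees are at most $\alpha+E$, since their leading terms cannot cancel and $W$ is spanned by polynomials of such degrees. Let $V$ be their span over $\K$.

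If $R'\in W$, then $(R'-(fh_b)')/\tau^{m-k(e)}$ is a polynomial in $W$ of order $k(e)-1$ at $b$. Reducing its coefficients in the basis modulo $\tau^e$, we obtain a member of $V$ of the same order. This holds for all $b\in A$, so $\epsilon_i\le k(e)-1\le\epsilon_i+2r$ for some $i$. Thus $k(e)$ has digit sum at most $3r$. This contradiction proves the claim.

Functions $g$ are independent over $\K(x^e)$ exactly when the vectors $(D^{(i)}g)_{i<e}$ are independent over $\K(x)$. Taking minors, we find an operator $\xi=\sum_{i<e}\xi_iD^{(i)}$, with polynomial coefficients of degree $O(\alpha)$, which annihilates $W$ but not $R'$. Put
\[
\rho=\frac{\xi(xR'-mR)}{\xi(R')}.
\]
By \eqref{R}, we have $\xi(R')=O(\tau^{m-e})$ and $\xi(\tau R'-mR)=O(\tau^{m+t-e})$ at each $b\in A$. So the numerator and the denominator of $\rho$ are divisible by $f^{m-e}$, and their degrees are at most $d+O(\alpha)$. It follows that $d\ge\alpha^2/2$ and $\deg\rho=O(\alpha)$, and that $\xi(R')$ has order $m+O(1)$ for at least $0.9\alpha$ points $b$. At these points $\rho=b+O(\tau^{t-O(1)})$, contrary to Lemma \ref{rho}.
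\end{proof}

\begin{prop}\label{last}
It is impossible that $s=1$ and $j\ge1$.
\end{prop}
\begin{proof}
Now $m=k<\alpha$ and $P(b',y)=(b-y)^k$. Also $P$ is monic in $X$, of degree $n=(d+k)/Q<\alpha$. By interpolation in $X$, only monomials $y^i$ with $i\preceq k$ occur in $P$, and the coefficient of $y^k$ is constant. If $n=1$, then $(b-y)^k-b'$ does not depend on $b$, which is impossible for $k>1$ prime to $p$. So $n\ge2$, and Proposition \ref{big} gives
\begin{equation}\label{jt}
2j\le t+O(1).
\end{equation}

The polynomial $v_b(y)=\partial_XP(b',y)/n$ has degree less than $k$. It vanishes at $b$ and equals $(b-a)^{-t}$ at the other points $a\in A$. Hence $R=(-\tau)^k(1+O(\tau^{t+1}))$. Since $\deg R=d+k$, we have $d\ge(k-1)\alpha$, and $R$ has at most $(j-1)\alpha+k$ zeros outside $A$, counted with multiplicity.

For a power $e$ of $p$ at which $k$ has a non-zero digit $k_e$, put
\[
\rho_e=x^e-k_eR/D^{(e)}R.
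\]
Then $\rho_e=b^e+O(\tau^{t+1+e})$ at every $b\in A$. We claim that the inseparable degree of $\rho_e$ is at most $t$. Otherwise $\rho_e=\varphi(x^Q)$. Since $\deg_yP<Q$, the identity $(y^e-\varphi(X))D_y^{(e)}P=k_eP$ then holds in two variables. So the numerator of $\varphi(X)-a^e$ divides $(X-a')^n$ for all $a\in A$. By (F1), $\varphi$ has separable degree $1$. Thus $A$ lies on a Frobenius line of level in $(1,Qn]$, contrary to Lemma \ref{line}.

Let $\Delta$ be the degree of $x-\rho_1=kR/R'$. It is the number of distinct roots of $R$ with multiplicity prime to $p$, so $\Delta\le j\alpha+k$. Put $e=1$ if $k\not\equiv1\pmod p$, and otherwise let $e$ be the largest power of $p$ dividing $k-1$. By Proposition \ref{gap}, $e=O(1)$.

\emph{Case 1: $\rho_1\in\K(x^{pe})$.} Let $N=s_1x-s_0$, with coprime $s_i\in\K[x^{pe}]$, be the numerator of $x-\rho_1$. It is squarefree of degree $\Delta$, and $R'/R=kN'/N$. If $e=1$, every root of $N$ is a multiple root of $R$, so $2(\Delta-\alpha)\le j\alpha$.

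If $e>1$, then $R'\in\K[x^e]$. So $R/N=R'/s_1$ equals $S^e$ for a polynomial $S$, and $\rho_e=(x-k_eS/S')^e$. Counting the distinct roots of $S$, we get $\deg\rho_e\le j\alpha-\Delta+O(\alpha)$.

In either case, \eqref{jt} shows that one of $\rho_1,\rho_e$ has degree at most $(t/4+O(1))\alpha$. By (F1), its inseparable degree $e'\le t$ satisfies $e'\lfloor t/e'\rfloor\le t/2+O(1)$. This forces $t<2e'\le t+O(1)$. Then $k(e')=2e'-t=O(1)$, contrary to Proposition \ref{gap}.

\emph{Case 2: $\rho_1\notin\K(x^{pe})$.} By (F1), $\Delta\ge(t/2-O(1))\alpha$. Together with \eqref{jt} this gives
\[
t=2j+O(1),\qquad\Delta=j\alpha+O(\alpha).
\]
Put $w_a=1/f'(a)$, $\Xi_l=\sum w_a(x-a)^{-l}$ and $\nu=t-j+1$. For $\nu\le l\le t$, the polynomial $(b-y)^{t-l}v_b(y)$ has degree at most $\alpha-2$. Hence $\sum_{a\ne b}w_a(b-a)^{-l}=0$, and \eqref{xi} holds. Therefore $\Xi_\nu-(x-\rho_1)\Xi_{\nu+1}$ vanishes to order at least $j$ at each point of $A$. Both $\Xi_\nu$ and $\Xi_{\nu+1}$ vanish at infinity to order at least $\alpha+\nu-1=Q$. Since $j\alpha+Q>\Delta$, we conclude that
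\[
\Xi_\nu=(x-\rho_1)\Xi_{\nu+1}.
\]

So $R$ and $\Xi_\nu$ have $\Delta-\alpha$ distinct common zeros outside $A$, while each has at most $j\alpha+O(\alpha)$ zeros there. The function $\Psi=R/(f^Q\Xi_\nu)$ thus has $O(\alpha)$ distinct zeros and poles. At $b\in A$ it equals $c_b\tau^{1-j}(1+O(\tau^{t+1}))$ with $c_b\ne0$.

Write $\Psi=\Psi_1^{e'}$, where $e'$ is the inseparable degree. Then $e'\mid j-1$, so $t$ is within $O(1)$ of a multiple of $e'$. By Proposition \ref{gap}, $e'=O(1)$. With $g=(1-j)/e'$ we have
\[
\Psi_1'/\Psi_1=g/\tau+O(\tau^{(t+1)/e'-1})\qquad(b\in A).
\]
The left-hand side is non-zero and has degree $O(\alpha)$, so $p\nmid g$. Hence $x-g\Psi_1/\Psi_1'$ has degree $O(\alpha)$ and equals $b+O(\tau^{(t+1)/e'})$ at every $b\in A$. Either $e'=1$ or $p=O(1)$, so this contradicts Lemma \ref{rho}.
\end{proof}

\section{The Lev--Sonn problem in arbitrary fields}

\begin{proof}[Proof of Theorem \ref{t2}]
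Let $p_0=\max(Q_1(110),Q_1(3C_0+13))$. Put $Q_0=1$ if $p>p_0$, and otherwise let $Q_0$ be the least power of $p$ exceeding $p_0$. Put $M=Q_0\lceil(\alpha-1)/Q_0\rceil$, and add $d$ and $M$ in base $p$.

We note that if $t(Q)<Q/p$, then replacing $(Q,s)$ by $(Q/p,ps)$ changes neither $t$ nor $Qs$. It multiplies $n-1$ by $p$, so it preserves the non-vanishing of $\binom{n+s-1}s$ and of $\binom{n+s-2}{s-1}$ modulo $p$. We call this operation \emph{lowering}.

Suppose that the addition has no carry. For $p>p_0$ this contradicts Proposition \ref{crit}. For $p\le p_0$, lowering turns $(Q_0,M/Q_0)$ into an admissible pair with $n\ge2$, $\nu\le2$ and $t>3C_0+13$. This contradicts Proposition \ref{big}.

Otherwise let $Q$ be the largest power of $p$ with $t(Q)+(M\bmod Q)\ge Q$, and put $s=\lfloor M/Q\rfloor+1$. Then $Q>p_0$, so $t>3C_0+13$. Also $Qs\ge\alpha$ and $m=Qs-t\le M$, so
\[
j=\alpha-m\ge2-Q_0.
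\]
In particular, $j\ge1$ if $p>p_0$. By the maximality of $Q$, neither $(n-1)+(s-1)$ nor $(n-1)+s$ has a carry. So both binomial coefficients above are non-zero modulo $p$. If $n=1$, then $t=d\ge2\alpha-4>M\ge k$, so $s=1$ and the pair is admissible. If $n\ge2$, we lower the pair until it is admissible. Proposition \ref{big} then gives
\begin{equation}\label{final}
t<C_0+4+2(t-j)/s.
\end{equation}

If $s\ge3$, this gives $t<3C_0+12+6(Q_0-1)/s$. The last term is zero for $p>p_0$. For $p\le p_0$ it is less than $1$, because $Q<pt=O(1)$ and $s\ge\alpha/Q$. Either way we contradict $t>3C_0+13$.

So $s\le2$, and \eqref{top} holds. If $s=2$, then $j<C_0+4$ by \eqref{final}. If $s=1$, then $j\le0$ by Proposition \ref{last}. Both possibilities contradict Proposition \ref{near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
A subfield is its own difference set. The values $d=2$ and $d=6$ are attained by $\{0,1\}$ and $\{0,1,\zeta\}$, where $\zeta$ has order $6$.

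Conversely, let $A-A=\mu_d\cup\{0\}$. Then $|A|(|A|-1)\ge d$. If $d\ge\alpha_0^2$, Theorem \ref{t2} gives $F^*\subseteq\mu_d\subseteq vF^*$, so $\mu_d=F^*$.

Let $d<\alpha_0^2$, and let $p$ be large. Translate $A$ so that $0\in A$, whence $A\subseteq\mu_d\cup\{0\}$. Consider the numbers $x-y-z$, where each of $x,y,z$ is zero or a complex $d$-th root of unity. Their norms are bounded, so none of the non-zero ones vanishes modulo a prime above $p$. Hence $A$ lifts to a solution of $A-A=\mu_d\cup\{0\}$ in $\mathbb C$. Such a solution exists only for $d=2$ or $6$, by \cite[Proposition 1]{Ka}.
\end{proof}

\section{Conclusion}

We have shown that, outside finitely many pairs $(p,d)$, subfields are the only new difference sets of the form $\mu_d\cup\{0\}$ when one passes from prime fields to arbitrary fields. Our argument does not determine the exceptional pairs, because Proposition \ref{gap} needs both $Q$ and $|A|$ to be large.

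\begin{problem}
Does Theorem \ref{t1} hold for all $p$ and $d$?
\end{problem}

Theorem \ref{t2} does need some restriction on $|A|$, as the set $\{0,\pm1,\pm9\}\subset\mathbb F_{41}$ from \cite{Ka} shows. Cochrane's bound \cite{Co1} for prime fields suggests that much more is true for large sets.

\begin{problem}
Is there an absolute $c>0$ such that every sufficiently large $A$ with $A-A\subseteq\mu_d\cup\{0\}$ and $|A|\ge d^{1/2-c}$ lies in an affine copy of a subfield contained in $\mu_d\cup\{0\}$?
\end{problem}

\end{document}
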